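\documentclass[reqno]{amsart}
\usepackage{amssymb, url, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[On the Bellotti--Yang bound]{On the Bellotti--Yang bound in the generalised Dirichlet divisor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divisor problem, Karatsuba constant, large values of the zeta-function.}
\subjclass[2020]{Primary 11N37; Secondary 11M06, 11L07}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bellotti and Yang that the remainder in the $k$-fold divisor problem is $O(x^{1 - 1.889k^{-2/3}})$ when $k$ is large. The argument yields the explicit exponent $1 - 3(2k)^{-2/3} + 5/k + \varepsilon$ for every $k \ge 2$.
\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $k \ge 2$, and write $d_k(n)$ for the number of ordered $k$-tuples of positive integers with product $n$. The generalised Dirichlet divisor problem asks for the size of
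\[
\Delta_k(x) := \sum_{n \le x}d_k(n) - \operatorname*{Res}_{s = 1}\frac{\zeta^k(s)x^s}{s}.
\]
Let $\alpha_k$ be the infimum of those $a$ for which $\Delta_k(x) \ll x^a$ as $x \to \infty$, and let $\mu(\sigma)$ be the infimum of those $a$ for which $\zeta(\sigma + it) \ll t^a$ as $t \to \infty$.

For large $k$, the classical approach turns an estimate
\begin{equation}\label{richert}
\mu(\sigma) \le B(1 - \sigma)^{3/2}
\end{equation}
into a bound $\alpha_k \le 1 - (D + o(1))k^{-2/3}$, in which $D$ is called the Karatsuba constant. Karatsuba \cite{Kar72} obtained $D = 2^{-5/3}B^{-2/3}$. This was raised to $\frac13 2^{2/3}B^{-2/3}$ by Ivi\'c and Ouellet \cite{IO89}, and to $(2/3)^{2/3}B^{-2/3}$ by Kolpakova \cite{Kol11} (see also \cite[Thm.\ 1.2]{BY23}). Using the sharp form of Vinogradov's mean value theorem \cite{BDG16, Woo16}, Heath-Brown \cite{HB17} proved \eqref{richert} with $B = 0.4918\ldots$ and deduced that $D = 0.849$ is admissible. The main result of Bellotti and Yang \cite[Thm.\ 1.3]{BY23} states that, for some absolute constant $A$ and every $\delta > 0$,
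\begin{equation}\label{by_bound}
\alpha_k \le 1 - \left(\frac{3}{2^{2/3}} - \delta\right)k^{-2/3},\qquad k \ge A\delta^{-3}.
\end{equation}
The purpose of this article is to give a simpler proof of \eqref{by_bound}, in the following explicit form.

\begin{theorem}\label{main_theorem}
For every integer $k \ge 2$,
\[
\alpha_k \le 1 - \frac{3}{(2k)^{2/3}} + \frac{5}{k}.
\]
In particular, \eqref{by_bound} holds with $A = 125$, and $\Delta_k(x) \ll x^{1 - 1.889k^{-2/3}}$ for each fixed $k \ge 2\cdot 10^{11}$.
\end{theorem}

We deduce this from a general statement, whose only hypothesis is a pointwise bound on one vertical line.

\begin{theorem}\label{transfer_theorem}
Let $k \ge 2$ be an integer and $0 < \eta < 1$. If $\mu(1 - \eta) \le 1/k$, then
\[
\alpha_k \le 1 - \eta + 4\eta^2.
\]
\end{theorem}

Taking $\eta = (Bk)^{-2/3}$ shows that any estimate \eqref{richert}, valid for $\sigma$ near $1$, gives $D = B^{-2/3}$. This removes the factor $(2/3)^{2/3}$ from Kolpakova's constant. It also explains the constant in \eqref{by_bound}: Heath-Brown remarks after \cite[Thm.\ 5]{HB17} that $B$ may be taken arbitrarily close to $2/\sqrt{27}$ as $\sigma \to 1$, and $(2/\sqrt{27})^{-2/3} = 3/2^{2/3}$. (We do not revisit the separate estimates for moderate $k$ in \cite[Thms.\ 1.1 and 1.2]{BY23}.)

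The proof of \eqref{by_bound} in \cite{BY23}, whose method is credited there to B.~Kerr, begins by refining an exponential sum bound drawn from Heath-Brown's derivative test. On each dyadic block of the approximate functional equation, this bound is combined with the mean value theorem for Dirichlet polynomials, and the outcome is optimised over the length of the block to estimate Carlson's abscissa. A second optimisation bounds $\zeta(s)$ pointwise. Each optimisation calls for the asymptotic solution of a cubic equation.

We keep from \cite{BY23} the idea of applying the mean value theorem to a power of each block, a device also familiar from zero-density estimates \cite[Ch.\ 12]{Mon71}, but we use it only to measure an exceptional set. It shows that $\zeta(1 - \eta + it) \ll T^{\varepsilon}$ on $[T, 2T]$ outside a set of measure $O(T^{4\eta + \varepsilon})$. This step involves neither $k$ nor any exponential sum estimate, and the set is so small that we can afford to replace $|\zeta|$ by its maximum there. Carlson's abscissa, the first optimisation and the functional equation then drop out. The remaining pointwise bound follows from Vinogradov's original argument, which we give in full, and the inequality of arithmetic and geometric means. Heath-Brown's derivative test is therefore not needed either. Apart from textbook facts we quote only Vinogradov's mean value theorem, on which \cite{BY23} also depends.

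\subsection{A converse, and zero-free half-planes}
Theorem \ref{transfer_theorem} loses nothing beyond the term $4\eta^2$. Indeed, if $\alpha_k \le 1 - \eta$, then partial summation and analytic continuation give
\[
\zeta^k(s) = s\int_1^\infty \Delta_k(x)x^{-s-1}\,\text{d}x + O(1) \ll t
\]
for $s = \sigma + it$ with $t \ge 1$ and fixed $\sigma > 1 - \eta$. As $\mu$ is continuous, $\mu(1 - \eta) \le 1/k$.

Our concern is with the proof of \eqref{by_bound}, and we claim no numerical record. A recent preprint of OpenAI \cite{OAI26} gives the zero-free half-plane $\sigma > 7/8$ for $\zeta(s)$ (see also \cite{Ji26, Kin26}), and Alp\"oge \cite{Alp26} has announced a formally verified proof of the Riemann Hypothesis. By Littlewood's argument \cite[\S 14.2]{Tit86}, a zero-free half-plane $\sigma > \sigma_0$ implies $\mu(\sigma_0) = 0$, and hence $\alpha_k \le \sigma_0$ for all $k$. For large $k$ this is far stronger than \eqref{by_bound}. Nothing from those works is used below.

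\section{Background and useful lemmas}
We write $s = \sigma + it$ and $e(u) = e^{2\pi i u}$. Implied constants may depend on the fixed quantities $k$, $\eta$, $r$ and $\varepsilon$. We use the divisor bound $d_r(m) \ll m^{\varepsilon}$ freely. Two mean value estimates are required, of which the first is elementary.

\begin{lemma}[{\cite[Thm.\ 6.1]{Mon71}}]\label{mvt}
For $T, M \ge 1$ and any complex numbers $b_m$,
\[
\int_T^{2T}\bigg|\sum_{m \le M}b_m m^{-it}\bigg|^2\text{d}t \ll (T + M)\sum_{m \le M}|b_m|^2.
\]
\end{lemma}

The second is Vinogradov's mean value theorem at the critical exponent. It is classical for $r \le 2$, and was proved by Wooley \cite{Woo16} for $r = 3$ and by Bourgain, Demeter and Guth \cite{BDG16} for $r \ge 4$.

\begin{lemma}\label{vmvt}
Let $r$ and $y$ be positive integers, let $p = r(r + 1)$, and put $W_y(\theta) := \sum_{h = 1}^{y}e(\theta_1h + \cdots + \theta_rh^r)$. Then, for any $\varepsilon > 0$,
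\[
\int_{(\mathbb{R}/\mathbb{Z})^r}|W_y(\theta)|^p\,\text{d}\theta \ll y^{p/2 + \varepsilon}.
\]
\end{lemma}

Both theorems use the same dyadic division. Fix $\eta, \varepsilon \in (0, 1)$, and let $2 \le T \le t \le 2T$. By \cite[Thm.\ 4.11]{Tit86} we have $\zeta(s) = \sum_{n \le T}n^{-s} + O(1)$ at $s = 1 - \eta + it$. Estimating the terms with $n \le T^{\varepsilon}$ trivially, we get
\begin{equation}\label{blocks}
\zeta(1 - \eta + it) = \sum_N S_N(t) + O(T^{\varepsilon}),\qquad S_N(t) := \sum_{N < n \le \min(2N, T)}n^{-1 + \eta - it},
\end{equation}
where $N$ runs over the $O(\log T)$ numbers $T^{\varepsilon}, 2T^{\varepsilon}, 4T^{\varepsilon}, \ldots$ that are less than $T$. To each such $N$ we attach
\begin{equation}\label{rho_defn}
\rho := \frac{\log T}{\log N},\qquad r := \lceil \rho \rceil,\qquad\text{so that}\qquad T \le N^r \le T^2.
\end{equation}
Since $1 < \rho \le 1/\varepsilon$, constants that depend on $r$ are bounded in terms of $\varepsilon$.

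\section{Proof of Theorem \ref{transfer_theorem}}
We first show that large values of $\zeta(s)$ are very rare near $\sigma = 1$.

\begin{lemma}\label{exceptional_set}
Fix $\eta, \varepsilon \in (0, 1)$. For each $T \ge 2$ there is a set $E \subseteq [T, 2T]$ of measure $O(T^{4\eta + \varepsilon})$ such that
\[
\zeta(1 - \eta + it) \ll T^{\varepsilon},\qquad t \in [T, 2T]\setminus E.
\]
\end{lemma}
\begin{proof}
Let $E_N$ be the set of $t \in [T, 2T]$ with $|S_N(t)| > 1$, and let $E$ be the union of the sets $E_N$. Outside $E$, the required bound is immediate from \eqref{blocks}.

With $r$ as in \eqref{rho_defn} and $M = N^r \in [T, T^2]$, we have
\[
S_N(t)^r = \sum_{M < m \le 2^rM}b_mm^{-it},\qquad 0 \le b_m \le d_r(m)m^{-1 + \eta} \ll T^{\varepsilon/4}M^{-1 + \eta}.
\]
Hence Lemma \ref{mvt} gives
\[
\operatorname{meas}E_N \le \int_T^{2T}|S_N(t)|^{2r}\text{d}t \ll M\sum_m b_m^2 \ll T^{\varepsilon/2}M^{2\eta} \le T^{4\eta + \varepsilon/2}.
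\]
Summing over the $O(\log T)$ values of $N$ completes the proof.
\end{proof}

\subsection{Bounds on $\alpha_k$}
The hypothesis of Theorem \ref{transfer_theorem} says that
\begin{equation}\label{hypothesis}
\zeta^k(1 - \eta + it) \ll t^{1 + \varepsilon},\qquad t \ge 2,
\end{equation}
for every $\varepsilon > 0$. Apply Lemma \ref{exceptional_set} on $[Z, 2Z]$, and use \eqref{hypothesis} on the exceptional set. The integral of $|\zeta|^k$ is then $O(Z^{1 + k\varepsilon} + Z^{4\eta + \varepsilon}Z^{1 + \varepsilon})$, so after renaming $\varepsilon$ we have
\begin{equation}\label{moment}
\int_Z^{2Z}|\zeta(1 - \eta + it)|^k\frac{\text{d}t}{t} \ll Z^{4\eta + \varepsilon},\qquad Z \ge 2.
\end{equation}

Let $x$ be large, $T = x^{\eta}$ and $c = 1 + \varepsilon$. The truncated Perron formula \cite[Cor.\ 5.3]{MV07} and the divisor bound give
\[
\sum_{n \le x}d_k(n) = \frac{1}{2\pi i}\int_{c - iT}^{c + iT}\zeta^k(s)\frac{x^s}{s}\text{d}s + O\left(\frac{x^{c}}{T}\right).
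\]
Move the path to $\sigma = 1 - \eta$, collecting the residue at $s = 1$. By \eqref{moment}, summed over dyadic $Z \le T$, the new vertical segment contributes $O(x^{1 - \eta}T^{4\eta + \varepsilon})$. Since $\zeta^k(s)$ is bounded on $\sigma = c$ and satisfies \eqref{hypothesis}, the Phragm\'en--Lindel\"of principle gives
\[
\zeta^k(\sigma \pm iT) \ll T^{(c - \sigma)(1 + \varepsilon)/(\eta + \varepsilon)} \le T^{(c - \sigma)/\eta} = x^{c - \sigma}
\]
uniformly for $1 - \eta \le \sigma \le c$. The horizontal segments therefore contribute $O(x^c/T)$. Altogether,
\[
\Delta_k(x) \ll x^{1 - \eta}T^{4\eta + \varepsilon} + \frac{x^{1 + \varepsilon}}{T} \ll x^{1 - \eta + 4\eta^2 + \varepsilon},
\]
which proves Theorem \ref{transfer_theorem}.

\section{Proof of Theorem \ref{main_theorem}}
It remains to bound $\zeta(s)$ pointwise. The next lemma is not new. Its proof is Vinogradov's original method \cite[Ch.\ 6]{Tit86}, specialised to a logarithmic phase. We follow the account in \cite[\S\S 2--3]{HB17}, where the corresponding bound for general phases is recorded, but we need none of the two-variable counting by which it is sharpened there.

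\begin{lemma}\label{zeta_sum}
Let $r$ be a positive integer, $1 \le N < N' \le 2N$ and $1 \le t \le N^r$. Then, for any $\varepsilon > 0$,
\[
\sum_{N < n \le N'}n^{-it} \ll N^{1 + \varepsilon}\,t^{-1/(r(r + 1)^2)}.
\]
\end{lemma}
\begin{proof}
Put $p = r(r + 1)$ and $H = \lfloor Nt^{-1/(r + 1)}\rfloor$, so that $1 \le H \le N$ and $t/N^{r + 1} \asymp H^{-r-1}$. Replacing $n$ by $n + h$ and averaging over $1 \le h \le H$, we find that
\begin{equation}\label{shift}
\bigg|\sum_{N < n \le N'}n^{-it}\bigg| \le 2H + \sum_{N < n \le 2N}|U_n|,\qquad U_n := \frac{1}{H}\sum_{h = 1}^{H}\left(1 + \frac{h}{n}\right)^{-it}.
\end{equation}
The Taylor coefficients of $u \mapsto -\frac{t}{2\pi}\log(1 + u/n)$ are $a_j(n) = (-1)^jt/(2\pi jn^j)$. Consider the box
\[
Q_n := \prod_{j = 1}^{r}\big[a_j(n),\, a_j(n) + H^{-j}\big),
\]
which has volume $H^{-p/2}$ and embeds in $(\mathbb{R}/\mathbb{Z})^r$. For $\theta \in Q_n$ and $0 \le u \le H$,
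\[
\frac{\text{d}}{\text{d}u}\bigg(-\frac{t}{2\pi}\log\left(1 + \frac{u}{n}\right) - \sum_{j = 1}^{r}\theta_ju^j\bigg) \ll \frac{tH^r}{N^{r + 1}} + \frac{1}{H} \ll \frac{1}{H}.
\]
Thus, by partial summation,
\begin{equation}\label{box_bound}
H|U_n| \ll F(\theta) := |W_H(\theta)| + \frac{1}{H}\sum_{1 \le y < H}|W_y(\theta)|,\qquad \theta \in Q_n.
\end{equation}

Suppose that $Q_m$ and $Q_n$ meet modulo $1$, where $m, n \in (N, 2N]$. As $t \le N^r$, both $|a_r(m)|$ and $|a_r(n)|$ are less than $1/4$, so their distance modulo $1$ is their ordinary distance. Therefore
\[
H^{-r} \ge |a_r(m) - a_r(n)| \gg \frac{t|m - n|}{N^{r + 1}} \gg \frac{|m - n|}{H^{r + 1}},
\]
and each point of $(\mathbb{R}/\mathbb{Z})^r$ lies in $O(H)$ of the boxes. Now integrate the $p$th power of \eqref{box_bound} over $Q_n$ and sum over $n$. By Minkowski's inequality and Lemma \ref{vmvt},
\[
H^{p/2}\sum_{N < n \le 2N}|U_n|^p \ll H\int_{(\mathbb{R}/\mathbb{Z})^r}F(\theta)^p\,\text{d}\theta \ll H^{p/2 + 1 + \varepsilon}.
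\]
H\"older's inequality then shows that the right side of \eqref{shift} is
\[
\ll H + N^{1 - 1/p}H^{(1 + \varepsilon)/p} \ll N^{1 + \varepsilon}(H/N)^{1/p}.
\]
Since $H/N \le t^{-1/(r + 1)}$, the lemma follows.
\end{proof}

\begin{lemma}\label{mu_bound}
Let $k \ge 10$ and $\eta = 3(2k)^{-2/3} - 4/k$, so that $0 < \eta < 1$. Then $\mu(1 - \eta) \le 1/k$.
\end{lemma}
\begin{proof}
Use \eqref{blocks} and \eqref{rho_defn} with $T = t$, so that $t = N^{\rho} \le N^r$. Because $\rho > 1$,
\[
r(r + 1)^2 \le (\rho + 1)(\rho + 2)^2 \le \rho(\rho + 4)^2.
\]
Lemma \ref{zeta_sum} and partial summation therefore give $S_N(t) \ll N^{\eta - (\rho + 4)^{-2} + \varepsilon}$. By the inequality of arithmetic and geometric means,
\[
\eta + \frac{4}{k} = \frac{3}{(2k)^{2/3}} \le \frac{\rho + 4}{2k} + \frac{\rho + 4}{2k} + \frac{1}{(\rho + 4)^2},
\]
that is, $\eta - (\rho + 4)^{-2} \le \rho/k$. Hence $S_N(t) \ll t^{1/k + \varepsilon}$ for every $N$, and so $\zeta(1 - \eta + it) \ll t^{1/k + \varepsilon}\log t$. As $\varepsilon$ is arbitrary, this is the claim.
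\end{proof}

\subsection{Bounds on $\alpha_k$}
For $k \le 9$ the bound in Theorem \ref{main_theorem} exceeds $1$, and is trivial. For $k \ge 10$, take $\eta$ as in Lemma \ref{mu_bound}. Comparing means once more,
\[
k\eta + 4 = 3\left(\frac{k}{4}\right)^{1/3} \le \frac{\sqrt{k}}{4} + \frac{\sqrt{k}}{4} + 4,
\]
so $4\eta^2 \le 1/k$. Theorem \ref{transfer_theorem} now yields
\[
\alpha_k \le 1 - \eta + \frac{1}{k} = 1 - \left(\frac{3}{2^{2/3}} - \frac{5}{k^{1/3}}\right)k^{-2/3}.
\]
If $k \ge 125\delta^{-3}$ then $5k^{-1/3} \le \delta$, which gives \eqref{by_bound}. Finally, $3/2^{2/3} > 1.88988$, while $5k^{-1/3} < 0.00086$ for $k \ge 2\cdot 10^{11}$. For such $k$ we thus have $\alpha_k < 1 - 1.889k^{-2/3}$, and the proof of Theorem \ref{main_theorem} is complete.

\begin{thebibliography}{BDG16}

\bibitem[Alp26]{Alp26} L. Alp\"oge, untitled note announcing a proof of the Riemann Hypothesis, 20 November 2026, \url{https://alpo.ge/remark.pdf}.

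\bibitem[BY23]{BY23} C. Bellotti and A. Yang, \emph{On the generalised Dirichlet divisor problem}, arXiv:2303.05028 (2023).

\bibitem[BDG16]{BDG16} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184} (2016), 633--682.

\bibitem[HB17]{HB17} D. R. Heath-Brown, \emph{A new $k$th derivative estimate for exponential sums via Vinogradov's mean value}, Proc. Steklov Inst. Math. \textbf{296} (2017), 88--103.

\bibitem[IO89]{IO89} A. Ivi\'c and M. Ouellet, \emph{Some new estimates in the Dirichlet divisor problem}, Acta Arith. \textbf{52} (1989), 241--253.

\bibitem[Ji26]{Ji26} X. Ji, \emph{Proof of the quasi Riemann hypothesis using $\mathbb{Q}[i]$}, arXiv:2611.16665 (2026).

\bibitem[Kar72]{Kar72} A. A. Karatsuba, \emph{Uniform approximation of the remainder term in the Dirichlet divisor problem}, Math. USSR-Izv. \textbf{6} (1972), 467--475.

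\bibitem[Kin26]{Kin26} S. Kintali, \emph{A short proof of the quasi-Riemann hypothesis}, manuscript, 7 October 2026.

\bibitem[Kol11]{Kol11} O. V. Kolpakova, \emph{New estimates of the remainder in an asymptotic formula in the multidimensional Dirichlet divisor problem}, Math. Notes \textbf{89} (2011), 504--518.

\bibitem[Mon71]{Mon71} H. L. Montgomery, \emph{Topics in multiplicative number theory}, Lecture Notes in Math. 227, Springer, 1971.

\bibitem[MV07]{MV07} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s > 7/8$}, preprint, 30 September 2026, \url{https://github.com/openai/math}.

\bibitem[Tit86]{Tit86} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

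\bibitem[Woo16]{Woo16} T. D. Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\end{thebibliography}
\end{document}
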